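\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Po}{\mathcal{P}_o^n}
\newcommand{\To}{\mathcal{T}_o^n}
\newcommand{\op}{+_\varphi}
\DeclareMathOperator{\lin}{lin}

\begin{document}
\title{A short proof of the classification of Orlicz valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Leng showed that, for $n\geq 3$ and an Orlicz addition which is not an
$L_p$ addition, the $SL(n)$ covariant Orlicz valuations on polytopes containing
the origin are the multiples of the identity, and the only $SL(n)$ contravariant
one is trivial. We give a short, self-contained proof of both results. A
one-parameter group of shears allows a vertex of a simplex to be deleted without
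changing certain values of the support function of its image, and these values
already determine the image.
\end{abstract}

\subjclass[2020]{52A20, 52B45}
\keywords{Orlicz addition, Orlicz valuation, $SL(n)$ contravariance, $SL(n)$
covariance, Cauchy functional equation, shear}

\maketitle

\section{Introduction}

Each version of the Brunn-Minkowski theory starts from a way of adding convex
bodies, and each addition has its own notion of valuation; see \cite{Sch14} for
background. We write $\Ko$ for the compact convex subsets of $\R^n$ containing
the origin $o$, and $\Po$ for the polytopes among them. For $1\leq p<\infty$,
the $L_p$ sum on $\Ko$ is given in terms of support functions by
$h_{K+_pL}^p=h_K^p+h_L^p$. A map $Z:\Po\to\Ko$ is \emph{$SL(n)$ contravariant} if
$Z\psi P=\psi^{-\top}ZP$, and \emph{$SL(n)$ covariant} if $Z\psi P=\psi ZP$, for
all $P\in\Po$ and $\psi\in SL(n)$.

Valuations with respect to $+_p$ which have one of these properties were
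classified by Ludwig \cite{Lud05}, Haberl \cite{Hab12} and Parapatits
\cite{Par14a,Par14b}, and the remaining homogeneity and continuity assumptions
were removed by Li and Leng \cite{LL16}. The basic examples are the $L_p$
projection bodies in the contravariant case, and the $L_p$ moment and difference
bodies in the covariant case. Li \cite{Li21} extended the covariant theory to
function-valued valuations.

The Orlicz theory began with the work of Lutwak, Yang and Zhang
\cite{LYZ10a,LYZ10b}. Its addition is due to Gardner, Hug and Weil \cite{GHW14}
and to Xi, Jin and Leng \cite{XJL14}. Let $\Phi$ consist of the nondecreasing
convex functions $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ and
$\varphi(1)=1$. For $\varphi\in\Phi$ and $a,b\geq0$, not both zero, $a\op b$ is
the unique number $\lambda>0$ with
\begin{equation}\label{def}
\varphi(a/\lambda)+\varphi(b/\lambda)=1,
\end{equation}
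and $0\op0=0$. The \emph{Orlicz sum} of $K,L\in\Ko$ has support function
$h_K\op h_L$. A map $Z:\Po\to\Ko$ is an \emph{Orlicz valuation} for $\varphi$ if
\begin{equation}\label{val}
h_{Z(P\cup Q)}\op h_{Z(P\cap Q)}=h_{ZP}\op h_{ZQ}
\end{equation}
for all $P,Q\in\Po$ with convex union. Li and Leng \cite{LL17} discovered that
none of the basic examples above has an Orlicz counterpart.

\begin{thm}[Li and Leng \cite{LL17}]\label{contra}
Suppose that $n\geq3$, that $\varphi\in\Phi$, and that $\op\neq+_p$ for every
$p\geq1$. The constant map $P\mapsto\{o\}$ is the only $SL(n)$ contravariant
Orlicz valuation $\Po\to\Ko$ for $\varphi$.
\end{thm}

\begin{thm}[Li and Leng \cite{LL17}]\label{co}
Under the same assumptions, the $SL(n)$ covariant Orlicz valuations $\Po\to\Ko$
for $\varphi$ are exactly the maps $P\mapsto aP$ and $P\mapsto-aP$ with a
constant $a\geq0$.
\end{thm}

No regularity of $Z$ is assumed, and $\varphi$ may vanish on an interval. The
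purpose of this paper is to give a simpler proof of these theorems. The only
earlier proof known to us is that of \cite{LL17}, and ours differs from it in
four ways.

First, a single lemma on deleting a vertex of a simplex (Lemma \ref{delete})
serves both theorems and simplices of every dimension. It makes the
contravariant case almost immediate. Second, in the covariant case the image of
a simplex is identified from its facets and vertices, for which four values of
one function of two variables suffice. This replaces the computation of the
whole support function by induction on the number of nonzero coordinates, used
in \cite{LL17} and again in \cite{Li21}. Third, the main inequality between
these four values comes from the one-line estimate \eqref{tetra}. It does not
involve $\varphi$, whereas \cite[Lemma 5.3]{LL17} needs a case analysis
depending on the zero set of $\varphi$. Fourth, the Cauchy equation for $\op$ is
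solved without proving that its solutions are monotone or continuous, and
neither $M$-addition nor Pearson's theorem on semirings \cite{Pea66} is needed.

Several ideas come from earlier work. Splitting a simplex along an edge is the
standard device of \cite{Lud05,Hab12,Par14a,Par14b}, where forms of Lemmas
\ref{flat} and \ref{lin} also appear. From \cite{LL17} we take the statements of
Lemmas \ref{cancel} and \ref{cauchy}, the use of nonassociativity to exclude
difference bodies, and the idea of exploiting sublinearity on a tetrahedron.
Special cases of Lemma \ref{delete} occur there as well. Lemma \ref{bohn} is a
classical argument of Bohnenblust \cite{Boh40}, and Lemma \ref{cut} is a variant
of a theorem of Tverberg \cite{Tve74}. All of these are proved below.

\section{Preliminaries and Notation}

Square brackets denote convex hulls and $\lin$ denotes linear hulls. The
standard basis of $\R^n$ is $e_1,\dots,e_n$, and $T^d=[o,e_1,\dots,e_d]$. The set
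$\To$ consists of the simplices $[o,v_1,\dots,v_d]$, $0\leq d\leq n$, with
linearly independent $v_1,\dots,v_d$. For a basis $v_1,\dots,v_n$ of $\R^n$, the
dual basis $v_1^*,\dots,v_n^*$ is defined by $v_i^*\cdot v_j=\delta_{ij}$.

The support function $h_K(x)=\max_{y\in K}x\cdot y$ is sublinear and continuous,
and $h_{\psi K}(x)=h_K(\psi^\top x)$ for linear $\psi$. If $P\cup Q$ is convex,
every segment from $P$ to $Q$ meets $P\cap Q$, whence
$h_{P\cap Q}=\min\{h_P,h_Q\}$; clearly $h_{P\cup Q}=\max\{h_P,h_Q\}$. Since $\op$
is commutative, $P\mapsto aP$ is an Orlicz valuation for every real $a$. Thus the
maps listed in Theorems \ref{contra} and \ref{co} have the required properties.

For $u,w\in\R^n$ with $u\cdot w=0$, we use the \emph{shears} $\sigma_s\in SL(n)$,
$s\in\R$, given by
\begin{equation}\label{shear}
\sigma_sy=y+s(u\cdot y)w.
\end{equation}
They satisfy $\sigma_s^{-1}=\sigma_{-s}$ and $\sigma_s^\top x=x+s(w\cdot x)u$.

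The number $a\op b$ is the norm of $(a,b)$ for the norm on $\R^2$ with unit ball
$\{(s,t):\varphi(|s|)+\varphi(|t|)\leq1\}$. So $\op$ is continuous, positively
homogeneous and nondecreasing in each variable, and
\begin{equation}\label{bounds}
a=a\op0\leq a\op b\leq a+b,\qquad 1\op1>1.
\end{equation}
Cancellation can fail for $\op$, but the following weak form holds.

\begin{lem}\label{cancel}
If $a,b,c\geq0$, $c\leq b$ and $a\op c=b\op c$, then $a=b$.
\end{lem}

\begin{proof}
This is clear if $b=0$. Otherwise put $\lambda=b\op c>0$. By \eqref{def},
$\varphi(a/\lambda)=\varphi(b/\lambda)$, and this value is at least $1/2$ because
$c\leq b$. By convexity, $\varphi$ is strictly increasing where it is positive.
Hence $a=b$.
\end{proof}

A hyperplane $H$ \emph{cuts} a polytope $P$ if $P$ lies in neither of the closed
half-spaces $H^+,H^-$ bounded by $H$. The pieces $P\cap H^\pm$ then have the
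dimension of $P$, while $P\cap H$ has smaller dimension. In a succession of
cuts, each cut is applied to one of the pieces obtained so far.

\begin{lem}\label{cut}
Every $P\in\Po$ can be divided into members of $\To$ by finitely many successive
cuts with hyperplanes through $o$.
\end{lem}

\begin{proof}
We use induction on $\dim P$, the case $P=\{o\}$ being trivial. Write
\[
P=\{y\in C: u_1\cdot y\leq1,\dots,u_k\cdot y\leq1\},
\]
where $C$ is a polyhedral cone with apex $o$ and $k\geq1$ is minimal. For fixed
dimension we use induction on $k$.

If $k\geq2$, let $H=(u_1-u_2)^\perp$. On each side of $H$, one of the first two
inequalities implies the other. So $P\cap H^\pm$ can be written with the cone
$C\cap H^\pm$ and $k-1$ inequalities. By minimality neither piece equals $P$.
Thus $H$ cuts $P$, and the induction on $k$ applies to both pieces.

If $k=1$, then $u_1\cdot y>0$ on $C\setminus\{o\}$, as $P$ is bounded. Hence $P$
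is the pyramid $[o,Q]$ over $Q=\{y\in C:u_1\cdot y=1\}$. By the induction on
dimension, applied to a translate of $Q$, successive cuts divide $Q$ into
simplices. Since $o$ is not in the affine hull of $Q$, each of these cuts can be
made by a hyperplane through $o$. The same hyperplanes divide $P$ into the
pyramids over these simplices.
\end{proof}

\begin{lem}\label{extend}
Let $Z$ be an Orlicz valuation and $a\geq0$. If $ZT=aT$ for all $T\in\To$, then
$ZP=aP$ for all $P\in\Po$.
\end{lem}

\begin{proof}
Use induction on $\dim P$ and then on the number of cuts needed in Lemma
\ref{cut}. If $P\notin\To$ and $H$ is the first cut, the claim holds for
$P\cap H$ and $P\cap H^\pm$. Applying \eqref{val} to $Z$ and to $P\mapsto aP$
gives
\[
h_{ZP}\op ah_{P\cap H}=ah_{P\cap H^+}\op ah_{P\cap H^-}=ah_P\op ah_{P\cap H}.
\]
Since $h_{P\cap H}\leq h_P$, Lemma \ref{cancel} yields $h_{ZP}=ah_P$.
\end{proof}

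\section{The Cauchy functional equation}

Define $c_1=1$ and $c_{k+1}=c_k\op1$. These numbers suffice to recognize $L_p$
addition.

\begin{lem}\label{bohn}
If $c_{k+l}=c_k\op c_l$ for all $k,l\geq1$, in particular if $\op$ is
associative, then $\op=+_p$ for some $1\leq p<\infty$.
\end{lem}

\begin{proof}
We have $c_{kl}=c_kc_l$ by induction on $k$, since then
$c_{(k+1)l}=c_kc_l\op c_l=c_{k+1}c_l$. By \eqref{bounds}, the sequence $(c_k)$ is
nondecreasing and $c_2=2^{1/p}$ with $1\leq p<\infty$. If $2^i\leq k^j<2^{i+1}$,
then both $c_k^j$ and $k^{j/p}$ lie between $2^{i/p}$ and $2^{(i+1)/p}$. Taking
$j$-th roots and letting $j\to\infty$ shows that $c_k=k^{1/p}$. So
$a\op b=(a^p+b^p)^{1/p}$ whenever $a^p$ and $b^p$ are positive integers.
Homogeneity and continuity extend this to all $a,b\geq0$.
\end{proof}

\emph{From now on, $n\geq3$ and $\op\neq+_p$ for every $p\geq1$.}

\begin{lem}\label{cauchy}
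Every function $f:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{eq:cauchy}
f(s+t)\op f(0)=f(s)\op f(t),\qquad s,t>0,
\end{equation}
is constant.
\end{lem}

\begin{proof}
Suppose that $f(t_j)\to\infty$ for some sequence $t_j>0$. By \eqref{eq:cauchy},
\eqref{bounds} and homogeneity,
\[
\left|\frac{f((k+l)t_j)}{f(t_j)}
-\left(\frac{f(kt_j)}{f(t_j)}\op\frac{f(lt_j)}{f(t_j)}\right)\right|
\leq\frac{f(0)}{f(t_j)}\longrightarrow0
\]
for all $k,l\geq1$. The case $l=1$ gives $f(kt_j)/f(t_j)\to c_k$ by induction on
$k$. The general case then gives $c_{k+l}=c_k\op c_l$, contrary to Lemma
\ref{bohn}.

So $f$ is bounded. Let $m$ be its supremum on $(0,\infty)$. Taking suprema in
$f(2t)\op f(0)=f(t)\op f(t)$, we get $m\op f(0)=m\op m$, as $\op$ is continuous
and monotone. Lemma \ref{cancel} gives $m=f(0)$. The same argument applies to the
infimum.
\end{proof}

Sliding one vertex of a simplex along an edge produces a solution of
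\eqref{eq:cauchy}. This gives our main tool.

\begin{lem}\label{delete}
Let $Z$ be an Orlicz valuation, $v_1,\dots,v_n$ a basis of $\R^n$, and
$T=[o,v_1,\dots,v_d]$. Let $i,k\leq d$ be distinct, and let $T'$ be the facet of
$T$ opposite to $v_k$. Then
\[
h_{ZT}(x)=h_{ZT'}(x)
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $Z$ is $SL(n)$ contravariant and $x\in\lin\{v_j:j\neq i,k\}$;
\item[(ii)] $Z$ is $SL(n)$ covariant and $x\cdot v_i=x\cdot v_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Renumber so that $i=1$ and $k=2$, and take $u=v_1^*+v_2^*$ and $w=v_2-v_1$ in
\eqref{shear}. Then $\sigma_s$ fixes $v_3,\dots,v_n$ and maps $v_1+tw$ to
$v_1+(s+t)w$. We have $\sigma_s^{-1}x=x$ in case (i) and $\sigma_s^\top x=x$ in
case (ii). In both cases, therefore, $h_{Z\sigma_sP}(x)=h_{ZP}(x)$ for all
$P\in\Po$.

For $t\geq0$ let $T_t=[o,v_1,v_1+tw,v_3,\dots,v_d]$, so that $T_0=T'$ and
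$T_1=T$. For $s,t>0$, splitting $T_{s+t}$ at the point $v_1+sw$ of its edge gives
\[
T_s\cup\sigma_sT_t=T_{s+t},\qquad T_s\cap\sigma_sT_t=\sigma_sT_0.
\]
By \eqref{val}, the function $f(t)=h_{ZT_t}(x)$ satisfies \eqref{eq:cauchy}.
Hence $f(1)=f(0)$.
\end{proof}

\section{$SL(n)$ contravariant valuations}

We begin with a consequence of contravariance alone.

\begin{lem}\label{flat}
Let $Z:\Po\to\Ko$ be $SL(n)$ contravariant. If $P\in\Po$ and $x\in\R^n$ lie in a
common hyperplane through $o$, then $h_{ZP}(x)=0$.
\end{lem}

\begin{proof}
In \eqref{shear}, let $u$ be a normal of the hyperplane and $w=x$. Then
$\sigma_sP=P$. So if $y\in ZP$, then $\sigma_s^{-\top}y=y-s(x\cdot y)u$ belongs to
$ZP$ for all $s$. As $ZP$ is bounded, $x\cdot y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contra}]
Let $Z$ be an $SL(n)$ contravariant Orlicz valuation and
$T=[o,v_1,\dots,v_d]\in\To$. Extend $v_1,\dots,v_d$ to a basis $v_1,\dots,v_n$,
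and let $x=\pm v_j$ for some $j\leq n$. We claim that $h_{ZT}(x)=0$.

As $n\geq3$, there are distinct indices $i,k$ different from $j$, and we may
take $i<k$. If $k>d$, then $T$ and $x$ lie in $(v_k^*)^\perp$, and Lemma
\ref{flat} applies. If $k\leq d$, Lemma \ref{delete}(i) lets us replace $T$ by its
facet $T'\subset(v_k^*)^\perp$, and Lemma \ref{flat} applies again.

Thus $ZT$ is orthogonal to $v_1,\dots,v_n$, that is, $ZT=\{o\}$. Lemma
\ref{extend} with $a=0$ finishes the proof.
\end{proof}

\section{$SL(n)$ covariant valuations}

Throughout this section, $Z$ is an $SL(n)$ covariant Orlicz valuation. So is the
map $-Z:P\mapsto-ZP$.

\begin{lem}\label{lin}
For every $P\in\Po$ we have $ZP\subset\lin P$.
\end{lem}

\begin{proof}
Let $u$ be orthogonal to $P$, and choose $w\neq o$ orthogonal to $u$. The shears
\eqref{shear} fix $P$. So if $y\in ZP$, then $y+s(u\cdot y)w\in ZP$ for all $s$,
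which forces $u\cdot y=0$.
\end{proof}

Consider the nonnegative sublinear function
\[
F(s,t)=h_{ZT^2}(se_1+te_2),\qquad s,t\in\R.
\]
It describes $Z$ on any simplex, in each direction which takes at most two
values on the nonzero vertices.

\begin{lem}\label{two}
The function $F$ is symmetric. If $T=[o,v_1,\dots,v_d]\in\To$ and
$\{x\cdot v_1,\dots,x\cdot v_d\}=\{s,t\}$, where $s=t$ is allowed, then
$h_{ZT}(x)=F(s,t)$.
\end{lem}

\begin{proof}
Let $d=2$. Since $n\geq3$, some $\psi\in SL(n)$ maps $e_1,e_2$ to $v_1,v_2$. By
Lemma \ref{lin},
\[
h_{ZT}(x)=h_{ZT^2}(\psi^\top x)=F(x\cdot v_1,x\cdot v_2).
\]
Exchanging $v_1$ and $v_2$ shows that $F$ is symmetric.

If $d\geq3$, two of the numbers $x\cdot v_i$ coincide. By Lemma \ref{delete}(ii)
we may delete one of the two vertices, and we repeat this until $d=2$. If $d=1$,
choose $w\notin\lin\{v_1\}$ orthogonal to $x$, and apply Lemma \ref{delete}(ii) to
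the triangle $[o,v_1,v_1+w]$.
\end{proof}

\begin{lem}\label{four}
After replacing $Z$ by $-Z$ if necessary, there is $a\geq0$ such that
\[
F(-1,0)=F(-1,-1)=0,\qquad F(1,0)=F(1,1)=a.
\]
\end{lem}

\begin{proof}
Put $a=F(1,0)$ and $b=F(-1,0)$. For $s,t\geq0$ let $P_{s,t}=[-se_1,te_1,e_2]$ and
$g(s,t)=h_{ZP_{s,t}}(e_1)$. By Lemma \ref{two}, $g(0,t)=at$ and $g(s,0)=bs$. If
$0\leq r\leq t$, then $P_{s,r}$ and $P_{0,t}$ have union $P_{s,t}$ and
intersection $P_{0,r}$, so
\[
g(s,t)\op ar=g(s,r)\op at.
\]
The case $r=0$ gives $g(s,t)=bs\op at$. Therefore
\[
(bs\op at)\op ar=(bs\op ar)\op at,
\]
and by symmetry this holds for all $r,s,t\geq0$. If $a$ and $b$ were both
positive, the commutative operation $\op$ would be associative, contrary to Lemma
\ref{bohn}. Passing to $-Z$ exchanges $a$ and $b$, so we may assume that $b=0$.

Now $F(-1,0)=F(0,-1)=0$, and subadditivity gives $F(-1,-1)=0$ as well as
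\[
a=F(1,0)\leq F(1,1)+F(0,-1)=F(1,1).
\]
For the reverse inequality, apply the subadditivity of $h_{ZT^3}$ to the vectors
$e_1+e_2+te_3$ and $e_1+te_2+e_3$. Their sum is $2e_1+(1+t)e_2+(1+t)e_3$, so Lemma
\ref{two} gives $F(2,1+t)\leq2F(1,t)$, that is,
\begin{equation}\label{tetra}
F\Big(1,\frac{1+t}{2}\Big)\leq F(1,t).
\end{equation}
Iterating from $t=0$, we find $F(1,1-2^{-k})\leq a$ for all $k$. By continuity,
$F(1,1)\leq a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{co}]
Normalize $Z$ as in Lemma \ref{four}. By Lemma \ref{extend}, it suffices to show
that $ZT=aT$ for $T=[o,v_1,\dots,v_d]\in\To$. For $d=0$ this is Lemma \ref{lin}.
For $d\geq1$, extend $v_1,\dots,v_d$ to a basis of $\R^n$. Lemmas \ref{two} and
\ref{four} give
\[
h_{ZT}(-v_i^*)=0,\qquad h_{ZT}(v_1^*+\dots+v_d^*)=a,\qquad h_{ZT}(v_i^*)=a
\]
for $1\leq i\leq d$. By Lemma \ref{lin}, every point of $ZT$ has the form
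$y_1v_1+\dots+y_dv_d$. The first two equations show that $y_i\geq0$ and
$y_1+\dots+y_d\leq a$, so $ZT\subset aT$. By the third, $ZT$ has a point with
$y_i=a$, and the only such point of $aT$ is $av_i$. The convex set $ZT$ thus
contains $o,av_1,\dots,av_d$, and hence $ZT=aT$.
\end{proof}

\end{document}
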